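\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Def}{Definition}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\ \(\Box\) \medskip}
\def\N{\mathbb{N}}
\def\f{\varphi}
\def\s{\sigma}
\def\eps{\epsilon}
\begin{document}
\title{Recognizable sets of integers:
Factor complexity, Growth and Cobham's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of integers is recognizable in some numeration system on a regular
language exactly when its characteristic word is morphic. We prove that the
factor complexity of every morphic word has one of the orders \(1\), \(n\),
\(n\log\log n\), \(n\log n\) or \(n^{1+1/d}\), and that this order is
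computable. This settles the range left open by Deviatov. The same method
gives Cobham's theorem for an arbitrary pair of systems: if a set which is not
ultimately periodic is recognizable on two languages, then these languages
have the same growth, up to a linear change of the length. In particular, on a
language with \(\Theta(n^l)\) words of length \(n\), such a set and its
multiple by \(\lambda\) can both be recognizable only if \(\lambda\) is an
\((l+1)\)-th power.
\end{abstract}

\section{Introduction}

Let \(L\) be an infinite regular language over an ordered alphabet. Listing
its words by increasing length, and alphabetically within each length,
identifies \(L\) with \(\N\). This is the {\it numeration system} \(S\) of
Lecomte and Rigo \cite{LR}. A set \(X\subset\N\) is {\it \(S\)-recognizable}
when the words representing its elements form a regular language. The
characteristic words of these sets, for all \(S\), are the binary morphic
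words \cite{RM}. We write \(v_L(n)\) for the number of words of \(L\) of
length at most \(n\).

Rigo \cite{Ri} showed that the growth of \(L\) controls the arithmetic of the
system. If \(L\) is polynomial, then \(v_L(n)/n^{l+1}\) has a positive limit
for some integer \(l\), and for each \(\lambda\) which is not an \((l+1)\)-th
power there is a recognizable set \(X\) such that \(\lambda X\) is not
recognizable (see also \cite{CRS}). This set is built from the numbers
\(v_L(n)\) themselves. Here we ask how the growth of the system shows in an
{\it arbitrary} recognizable set, and we answer two forms of this question.

\medskip
The first one concerns the number \(p_x(n)\) of factors of length \(n\) of a
morphic word \(x\). The bound \(O(n^2)\) goes back to \cite{ELR}. For a fixed
point of a morphism, Pansiot \cite{Pa} proved that the order of \(p_x(n)\) is
\(1\), \(n\), \(n\log\log n\), \(n\log n\) or \(n^2\). A general morphic word
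is the image of such a fixed point under a second morphism, which may identify
many factors, and Pansiot's list no longer holds. The best result known to us
is due to Deviatov \cite{De}: either \(p_x(n)\) has order \(n^{1+1/d}\) for an
integer \(d\ge1\), or it is \(O(n\log n)\). This leaves open which orders occur
in the second case, and even whether \(p_x\) has a regular order of growth
there. We show in Theorem \ref{main} that the complete list is
\[1,\qquad n,\qquad n\log\log n,\qquad n\log n,\qquad n^{1+1/d}\quad(d\ge1),\]
and that an algorithm finds the right entry. In particular, it is decidable
whether a morphic word has linear complexity. Deviatov's theorem is not used;
it is reproved on the way.

\medskip
The second one is the problem of Cobham \cite{Co}: when can a set which is not
ultimately periodic be recognizable on two languages \(L\) and \(L'\)? Suppose
that \(v_L(n)\) and \(v_{L'}(n)\) have orders \(n^D\beta^n\) and
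\(n^{D'}\beta'^{\,n}\). Durand \cite{Du1} excluded multiplicatively
independent \(\beta,\beta'>1\). Durand and Rigo \cite{DR} excluded the case
where one language is polynomial and the other exponential. For two
exponential languages with \(D\ne D'\) they obtained a syndeticity statement,
and two polynomial languages lie outside their hypotheses. We treat all the
cases together and prove that \(D=D'\) always holds. More precisely
(Corollary \ref{cobham}), there are positive integers \(r,r'\) such that
\(v_L(rn)\) and \(v_{L'}(r'n)\) have the same order, and for polynomial
languages they can be chosen so that the quotient tends to \(1\). As a
consequence, Rigo's obstruction to multiplication applies to {\it every}
recognizable set which is not ultimately periodic.

\medskip
Sorting letters by their growth is Pansiot's method, and factors of
polynomial growth are central in \cite{De}. What we add is a way to compare
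factors without ever inverting the second morphism. In section \ref{S3}, we
mark the places where \(x\) departs from a fixed period, and we show that the
distances between consecutive marks form finitely many explicit sequences. We
also show that an aperiodic tail of exponential growth cannot overlap itself
by a small shift. Sections \ref{S4} and \ref{S5} deduce matching upper and
lower bounds for \(p_x\). The last section deals with the change of numeration
system.

\section{Definitions and notations}\label{S2}

We write \(F\lesssim G\) if \(F\le CG\) for some constant \(C\) and all large
values of the variable, \(F\asymp G\) if \(F\lesssim G\lesssim F\), and
\(F\sim G\) if \(F/G\to1\). Constants may depend on the morphisms under
consideration. A word \(y_1\cdots y_m\) has {\it period} \(\pi\ge1\) if
\(y_i=y_{i+\pi}\) whenever both letters exist. An infinite word is
{\it morphic} if it has the form \(\tau(\s^\omega(a_0))\), where \(\tau\) and
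\(\s\) are morphisms and \(\s(a_0)\) begins with \(a_0\).

\begin{Def}{\rm
A {\it presentation} of an infinite word \(x\) consists of two non-erasing
morphisms \(\s:A^*\to A^*\) and \(\f:A^*\to\Gamma^*\) and a letter \(a_0\),
with \(\s(a_0)=a_0w\) and \(w\) nonempty, such that
\[x=\f(u),\qquad u=a_0\,w\,\s(w)\,\s^2(w)\cdots ,\]
and every letter of \(A\) occurs in \(u\). Its {\it growth} is
\(g(k)=|\f\s^k(a_0)|\).
}\end{Def}

The next lemma is known \cite{RM,CLR}. We recall the proof in order to keep
track of the growth.

\begin{Lem}\label{pres}
Every morphic word has a computable presentation. If \(X\) is recognizable on
\(L\), its characteristic word has a presentation with \(g(k)=v_L(mk+m-1)\)
for some \(m\ge1\).
\end{Lem}
\begin{proof}
For the second statement, take a complete deterministic automaton, with
initial state \(q_0\), which tells whether a word is outside \(L\), represents
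an element of \(X\), or represents another integer. Let \(\tau(q)\) be
respectively the empty word, \(1\) or \(0\). Let \(\s(q)\) be the list of the
successors of \(q\) in alphabetical order, and add a letter \(a_0\), erased by
\(\tau\), with \(\s(a_0)=a_0q_0\). Then \(\tau\s^{k+1}(a_0)\) is the prefix of
length \(v_L(k)\) of the characteristic word.

In both situations, replace \(\s\) by a power \(\s^m\) for which the set of
letters of \(\s^k(b)\) does not depend on \(k\ge1\). Put \(\f=\tau\s\). A
letter \(b\) is erased by \(\f\) if and only if all the letters of \(\s(b)\)
are. Deleting these letters makes \(\s\) and \(\f\) non-erasing and does not
change the words \(\f\s^k(a_0)\).
\end{proof}

We shall freely replace \(\s\) by a power, or \(\f\) by \(\f\s\). This replaces
\(g(k)\) by \(g(mk)\) or \(g(k+1)\). For a suitable computable power, the
following standard properties hold, and they survive both operations (see
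\cite{CLR}; for (N2) it is enough that the irreducible diagonal blocks of the
incidence matrix be primitive or zero).
\begin{itemize}
\item[(N1)] The set of letters of \(\s^k(b)\) is the same for all \(k\ge1\).
\item[(N2)] \(|\f\s^k(b)|\sim c_b\,k^{d_b}\beta_b^k\) with \(c_b>0\),
\(d_b\in\N\) and \(\beta_b\ge1\). If \(\beta_b=1\), this length is a polynomial
in \(k\) for large \(k\).
\item[(N3)] If \(|\s^k(b)|\) is bounded, then \(\s^2(b)=\s(b)\).
\end{itemize}
The {\it type} of \(b\) is the order of growth \(k^{d_b}\beta_b^k\). The type
of a word is the largest type of its letters, so \(b\) and \(\s(b)\) have the
same type. A letter is {\it bounded} if its type is \(1\) and {\it growing}
otherwise. It is {\it polynomial} if \(\beta_b=1\) and {\it exponential}
otherwise. Every letter occurs in some \(\s^i(a_0)\), so \(a_0\) has the
largest type. We write
\[g(k)\sim\kappa\,k^D\beta^k .\]

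An {\it anchor} is a factorization \(\s(b)=t\,b\,s\), with \(b\) a letter. It
gives
\begin{equation}\label{anchor}
\s^k(b)=\s^{k-1}(t)\cdots\s(t)\,t\;b\;s\,\s(s)\cdots\s^{k-1}(s).
\end{equation}
Its {\it right tail} is \(\f(b\,s\,\s(s)\cdots)\) and its {\it left tail} is
\(\f(\cdots\s(t)\,t\,b)\).

Two anchors \(\s(b)=t'bs\), \(\s(c)=tcs'\) and a factor \(bz_0c\) of \(u\)
define a {\it family} of factors \(bz_kc\) of \(u\), by
\(z_{k+1}=s\,\s(z_k)\,t\). Thus
\begin{equation}\label{family}
z_k=s\,\s(s)\cdots\s^{k-1}(s)\;\s^k(z_0)\;\s^{k-1}(t)\cdots\s(t)\,t .
\end{equation}
By (N2), either the family is {\it bounded}, or \(|\f(z_k)|\) is eventually
strictly increasing and equivalent to a constant times \(k^e\lambda^k\) for
some \(e\) and \(\lambda\). When \(\lambda=1\), it is eventually a nonconstant
polynomial.

A set \(B\subset A\) is {\it closed} if \(b\in B\) holds exactly when \(\s(b)\)
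contains a letter of \(B\). For instance, the letters whose type is at least a
given one form a closed set. Sending \(b\in B\) to the first, or to the last,
letter of \(\s(b)\) lying in \(B\) defines two maps from \(B\) to itself. For
each of the few closed sets that we use, we pass to a power of \(\s\) for which
both maps are idempotent.

A {\it \(B\)-bridge} is a factor \(bzc\) of \(u\) with \(b,c\in B\) and no
letter of \(B\) in \(z\). Since \(u=\s(u)\), each occurrence of a bridge has a
{\it child}, which runs from the last \(B\)-letter of \(\s(b)\) to the first
\(B\)-letter of \(\s(c)\). A {\it seed} is a bridge which is a factor of some
\(\s(a)\), \(a\in A\).

\begin{Lem}\label{bridges}
Let \(B\) be closed, and suppose that \(w\) contains a letter of \(B\). Then
each letter of \(u\) outside \(B\) lies inside a \(B\)-bridge. There are
finitely many families of \(B\)-bridges with the following property. Every
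occurrence of a \(B\)-bridge is a seed, or is obtained from an occurrence of
the term of index \(0\) of one of these families by taking children \(k\ge0\)
times. In the latter case it is the term of index \(k\), and it ends after the
prefix \(\s^k(a_0)\) of \(u\).
\end{Lem}
\begin{proof}
The letter \(a_0\) is in \(B\) and each \(\s^k(w)\) contains a letter of \(B\),
whence the first claim. Consider a bridge in \(u=\s(u)\). If its ends come from
the same letter of \(u\), it is a seed. Otherwise it is the child of a bridge
which ends strictly earlier, because \(|\s(a_0)|\ge2\). So it descends from a
seed. There are finitely many seeds, and by idempotence the child of a seed and
its successive children form a family. Finally, the last letter of a bridge is
not the first letter of \(u\), so its image under \(\s^k\) lies beyond
\(\s^k(a_0)\).
\end{proof}

\section{Breaks and gaps}\label{S3}

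Ultimate periodicity of a morphic word is decidable \cite{Du2,Mi}. From now on,
\(x\) is assumed {\it not} to be ultimately periodic. By (N3), \(w\) then
contains a growing letter. Applying Lemma \ref{bridges} to the set of growing
letters, we see that every long factor of \(u\) made of bounded letters lies in
one of finitely many sequences of words
\begin{equation}\label{run}
z_k=s\,\s(s)^{k-1}\,\s(z_0)\,\s(t)^{k-1}\,t\qquad(k\ge1),
\end{equation}
where \(s\), \(t\) and \(z_0\) consist of bounded letters.

\begin{Lem}\label{periods}
One can compute an integer \(P\ge1\) such that \(|y|\) divides \(P\) for every
primitive word \(y\) all of whose powers are factors of \(x\).
\end{Lem}
\begin{proof}
We claim that \(|y|\) is the least eventual period of an infinite tail of some
anchor. Suppose first that, for infinitely many \(j\), some growing letter
\(b\) has \(\f\s^j(b)\) a factor of \(y^\omega\). The same \(b\) serves
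infinitely often. Let \(c\) be the first growing letter of \(\s(b)\). Then
\(\s(c)=tcs\) with \(ts\) nonempty. By (\ref{anchor}), one of the two tails is
infinite and all its factors occur in \(y^\omega\).

Otherwise, fix \(j\) for which there is no such \(b\). As \(x=\f\s^j(u)\), there
are arbitrarily long factors \(z\) of \(u\) with \(\f\s^j(z)\) a factor of
\(y^\omega\), and they consist of bounded letters. By (\ref{run}), they contain
arbitrarily high powers of a nonempty word \(\s(s)\) or \(\s(t)\), say
\(\s(s)\). By (N3), the corresponding tail ends with \((\f\s(s))^\omega\), which
has the same factors as \(y^\omega\). This proves the claim.

There are finitely many tails, and they are morphic words (read from right to
left for left tails). By \cite{Du2,Mi}, one can find the ultimately periodic
ones and their periods. Let \(P\) be a common multiple.
\end{proof}

We now replace \(x\) by the word whose \(i\)-th letter is the block
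\(x_i\cdots x_{i+P}\). This changes \(p_x(n)\) into \(p_x(n+P)\). The new word
has the usual block presentation, with the same growth \(g\). Its letters are
the factors \(b_0\cdots b_P\) of \(u\). The image of such a letter is the list
of the first \(|\s(b_0)|\) blocks of length \(P+1\) of \(\s(b_0\cdots b_P)\),
and \(\f\) is treated in the same way. We keep the notations \(x,u,\s,\f\), and
we restore (N1)--(N3).

\begin{Def}{\rm
A letter of \(x\) is a {\it break} if the first and last symbols of this block
differ. A {\it gap} is the distance between two consecutive breaks of \(x\).
}\end{Def}

Three properties follow at once.
\begin{itemize}
\item[(B1)] The word \(x\) has infinitely many breaks.
\item[(B2)] In a factor of \(x\), a letter which is not a break is determined
by either of its neighbours.
\item[(B3)] If all the powers of a word are factors of \(x\), then this word
contains no break.
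\end{itemize}
Replace \(\f\) by \(\f\s\), and call \(b\in A\) {\it active} if \(\f(b)\)
contains a break. By (N1), the active letters form a closed set. A word is
active if one of its letters is, and {\it inactive} otherwise. By (B1), \(w\)
is active.

\begin{Lem}\label{runs}
The factors of \(u\) made of bounded letters contain a bounded number of active
letters. If \(e\) is a growing polynomial letter, the length of the longest
inactive factor of \(\s^i(e)\) tends to infinity with \(i\).
\end{Lem}
\begin{proof}
In (\ref{run}), the words \(\s(s)\) and \(\s(t)\) are inactive by (B3). This
gives the first claim. For the second one, it is then enough to find long
factors made of bounded letters. Let \(c\) be the first growing letter of
\(\s(e)\), with \(\s(c)=tcs\). If \(ts\) consists of bounded letters, use
(\ref{anchor}). Otherwise \(ts\) contains a growing letter, of degree less than
\(d_c\) by (\ref{anchor}), and we conclude by induction on the degree.
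\end{proof}

Let \(bz_kc\) be one of the finitely many unbounded families of bridges between
active letters. The distance \(m_k\) from the last break of \(\f(b)\) to the
first break of \(\f(c)\) in \(\f(bz_kc)\) is \(|\f(z_k)|\) plus a constant. We
call \((m_k)\) a {\it gap sequence}.

\begin{Lem}\label{gaps}
There is a constant \(C_0\) with the following properties.
\begin{itemize}
\item[i)] Each term \(m_k\) of a gap sequence occurs as a gap of \(x\) which
ends before position \(g(k+C_0)\).
\item[ii)] If a gap \(m>C_0\) ends at position \(N\), then \(m=m_k\) for some
gap sequence and some \(k\) with \(g(k)\le N\).
\item[iii)] If \(z\) is an occurrence in \(u\) of an inactive word longer than
\(C_0\), then its image in \(x=\f\s^j(u)\) lies inside a gap \(m_k\) with
\(k\ge j\).
\end{itemize}
\end{Lem}
\begin{proof}
Take \(C_0\) so large that each \(bz_0c\) occurs in \(\s^{C_0}(a_0)\), and that
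\(C_0\) exceeds the length of the image under \(\f\) of every letter, every
seed and every term of a bounded family. Then i) is clear. In ii), the two
breaks come from distinct letters of \(u\), which bound a bridge. In iii),
\(z\) lies inside a bridge. In both cases the bridge belongs to an unbounded
family, and Lemma \ref{bridges} applies.
\end{proof}

The last lemma of this section relies on Ehrenfeucht's compactness property,
proved in \cite{AL} and \cite{Gu}: {\it every system of word equations in
finitely many unknowns has the same solutions, in free monoids, as one of its
finite subsystems.}

\begin{Lem}\label{rigid}
Let \(\s(c)=tcs\) be an anchor in which \(s\) is active and of exponential
type. There is \(\eps>0\) such that, for all large \(m\), the prefix of length
\(m\) of the right tail has no period \(\pi\le\eps m\). The symmetric statement
holds for left tails.
\end{Lem}
\begin{proof}
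The tail has infinitely many breaks, so by (B3) it is not ultimately
periodic. Let \(U=s\,\s(s)\,\s^2(s)\cdots\) and let \(e\) be a letter of
\(\s(s)\) with the type of \(s\). By (N1), \(e\) occurs infinitely often in
\(U\). Write \(U=r_0r_1r_2\cdots\), where \(r_i\) begins with \(e\) for
\(i\ge1\). Regard the letters of \(A\) as unknowns. The system
\(r_ir_{i'}=r_{i'}r_i\), \(i,i'\ge1\), is equivalent to its part with
\(i,i'\le N\), for some \(N\). Put \(z=r_0r_1\cdots r_Ne\).

Suppose that, for some \(j\), the least period \(\pi\) of \(\f\s^j(z)\) is at
most \(|\f\s^j(e)|\). The factors of length \(\pi\) of this word are primitive,
so any two occurrences of \(\f\s^j(e)\) in it are at a distance divisible by
\(\pi\). Hence the words \(\f\s^j(r_i)\), \(1\le i\le N\), are powers of the
same word. So \(\f\s^j\) is a solution of the finite system, and therefore of
the whole system. Then \(\f\s^j(U)\) is ultimately periodic. This is
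impossible, as it is a suffix of the tail.

Thus \(\f\s^j(z)\) has no period at most \(|\f\s^j(e)|\). It occurs in the tail
right after \(\f(c\,s\cdots\s^{j-1}(s))\). Since the type of \(s\) is
exponential, it ends at a position \(\asymp|\f\s^j(e)|\). It remains to take
the largest \(j\) for which this position is at most \(m\).
\end{proof}

\section{Factor complexity and polynomial gaps}\label{S4}

All our upper bounds come from one count. For a factor \(bzc\) of \(u\) with
\(b\) and \(c\) active, let \(\delta_j(bzc)\) be the distance, in
\(\f\s^j(bzc)\), from the last break of \(\f\s^j(b)\) to the first break of
\(\f\s^j(c)\).

\begin{Lem}\label{upper}
Let \(f\) be a type other than \(1\). Suppose that there is \(C\) such that
\(\delta_j(bzc)\ge f(j)/C\) for all large \(j\) and all the factors \(bzc\) of
\(u\) with \(b,c\) active and \(|z|>C\). Then, for some constant \(C'\),
\[p_x(n)\lesssim n\,\bigl(1+\#\{k: f(k)\le C'n,\ n\le C'g(k)\}\bigr).\]
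\end{Lem}
\begin{proof}
Let \(n\) be large and let \(j\) be the least integer with \(f(j)\ge Cn\). By
(B2), the number of factors of length \(n\) without a break is bounded. Let
\(y\) be any other factor of length \(n\), and fix an occurrence of it in
\(x=\f\s^j(u)\). Let \(z'\) be the shortest factor of \(u\) whose image covers
all the breaks of this occurrence. Its end letters are active, so
\(|z'|\le C+2\) by hypothesis.

By (B2), \(y\) is determined by \(z'\) and by its position relative to
\(\f\s^j(z')\). If \(y\) does not lie in the image of a single letter, it
straddles one of the at most \(C+3\) cut points of \(\f\s^j(z')\), both ends
included. There are \(O(n)\) such factors.

Otherwise, let \(k\le j\) be the least integer such that \(y\) is a factor of
\(\f\s^k(a)\) for some letter \(a\). Then \(k\ge1\) and \(n\lesssim g(k)\).
Moreover \(y\) straddles a cut point between the images, under
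\(\f\s^{k-1}\), of two letters of \(\s(a)\). So each \(k\) contributes \(O(n)\)
factors.
\end{proof}

\begin{Pro}\label{poly}
\begin{itemize}
\item[i)] If some gap sequence is polynomial and \(d\) is the least degree of
such a sequence, then \(p_x(n)\asymp n^{1+1/d}\).
\item[ii)] Otherwise, \(\beta>1\) and \(p_x(n)\lesssim n\log n\).
\end{itemize}
\end{Pro}
\begin{proof}
If \(\beta=1\), Lemmas \ref{runs} and \ref{gaps} show that there is a gap
sequence, and it is polynomial. So \(\beta>1\) in case ii). Put \(f(k)=k^d\) in
case i). In case ii), put \(f(k)=\theta^k\), where \(\theta\) is the least of
the numbers \(\beta_b\) that exceed \(1\). In both cases, every exponential
letter and every gap sequence has type at least \(f\).

Let us check the hypothesis of Lemma \ref{upper}. If \(z\) contains an
exponential letter, then \(\delta_j(bzc)\ge|\f\s^j(z)|\gtrsim f(j)\). Otherwise
\(z\) contains a growing polynomial letter or consists of bounded letters. By
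Lemma \ref{runs}, there are \(C\) and \(i_0\), independent of \(z\), such that
\(\s^{i_0}(z)\) contains an inactive factor longer than \(C_0\) as soon as
\(|z|>C\). By Lemma \ref{gaps}~iii), the image of this factor under
\(\f\s^{j-i_0}\) lies inside a gap \(m_k\) with \(k\ge j-i_0\). This gap is
located between the two breaks that define \(\delta_j(bzc)\), so
\(\delta_j(bzc)\ge m_k\gtrsim f(j)\). Lemma \ref{upper} now gives both upper
bounds.

For the lower bound in i), note that a gap sequence of degree \(d\) takes
\(\asymp n^{1/d}\) values \(m\) in \([n/4,n/2]\). For each of them, let \(i_m\)
be the position of the first break which is followed by a gap \(m\). These
positions are at mutual distance at least \(n/4\), so at most one of them is
below \(n/4\). For the others, the factor of length \(n\) starting at any
position of \((i_m-n/4,\,i_m]\) contains the first gap equal to \(m\), and
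therefore does not occur earlier in \(x\). Distinct positions of first
occurrence give distinct factors. Hence \(p_x(n)\gtrsim n^{1+1/d}\).
\end{proof}

\section{Factor complexity and exponential growth}\label{S5}

When \(\beta>1\), we use the two closed sets
\[B_1=\{b:\beta_b=\beta\},\qquad B_2=\{b:\beta_b=\beta,\ d_b=D\}.\]
If \(b\in B_i\) and \(\s(b)=tbs\), then
\begin{equation}\label{large}
ts\ \mbox{contains a letter of}\ B_i ,
\end{equation}
for otherwise (\ref{anchor}) would give \(b\) too small a type. In particular,
\(w\) contains a letter of \(B_i\). For \(i=1,2\), consider the following
condition.
\begin{itemize}
\item[(U\(_i\))] There are factors \(bzc\) of \(u\) where \(b\) and \(c\) are
active and \(z\) is an arbitrarily long word with no letter in \(B_i\).
\end{itemize}

\begin{Pro}\label{expo}
Suppose that \(\beta>1\).
\begin{itemize}
\item[i)] If {\rm (U\(_1\))} holds, then \(p_x(n)\gtrsim n\log n\). If it fails,
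then \(p_x(n)\lesssim n\log\log n\).
\item[ii)] If {\rm (U\(_2\))} holds, then \(p_x(n)\gtrsim n\log\log n\). If it
fails, then \(p_x(n)\lesssim n\).
\end{itemize}
\end{Pro}
\begin{proof}
For \(B=B_1\), put \(f(k)=\beta^k\) and \(h(k)=\lambda^k\), where
\(1<\lambda<\beta\) and \(\lambda>\beta_b\) for all \(b\notin B_1\). For
\(B=B_2\), put \(f(k)=k^D\beta^k\) and \(h(k)=f(k)/k\). Every letter of \(B\) has
type at least \(f\). By (\ref{family}), every family of \(B\)-bridges satisfies
\(|\f(z_k)|\lesssim h(k)\).

If the condition fails, every long word \(z\) lying between two active letters
contains a letter of \(B\). So Lemma \ref{upper} applies with this \(f\). The
number of \(k\) with \(f(k)\le C'n\) and \(n\le C'g(k)\) is \(O(\log\log n)\) for
\(B_1\), and it is bounded for \(B_2\). This gives the upper bounds.

\medskip
Assume now that the condition holds. Each of its factors lies in a
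\(B\)-bridge. So there is a family \(bz_kc\) of \(B\)-bridges in which the
distance from the first active letter \(\hat b\) to the last active letter
\(\hat c\) is unbounded. Let \(\s(b)=t'bs\) and \(\s(c)=tcs'\) be its anchors.
The words \(s\) and \(t\) have no letter in \(B\), so both \(t'\) and \(s'\) have
one, by (\ref{large}). The word
\[H_k=\f\s^k(bz_0c)
=\f\bigl(\s^{k-1}(t')\cdots t'\bigr)\;\f(bz_kc)\;
 \f\bigl(s'\cdots\s^{k-1}(s')\bigr)\]
is a factor of \(x\), and its two outer parts have length \(\gtrsim f(k)\).

We place two marks in \(H_k\). If \(t'\) is active, the {\it left mark} is the
end of the middle factor \(\f(b)\), and in this case \(\hat b=b\). If \(t'\) is
inactive, the left mark is placed just after the first break of \(H_k\), which
lies in \(\f(\hat b)\). The {\it right mark} is defined symmetrically.

When \(k\) increases by one, \(\hat b\) is replaced by the distinguished
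occurrence of \(b\) in \(\s(b)\) if \(b\) is active, and by the first active
letter of \(\s(\hat b)\) otherwise. The same holds on the right. By
idempotence, the factors running from \(\hat b\) to \(\hat c\) form a family
from some index on, and this family is unbounded. So the distance \(\ell_k\)
between the marks is eventually strictly increasing. Moreover,
\(\ell_k\lesssim h(k)\).

Fix \(\eps<1/2\) which satisfies Lemma \ref{rigid} for those of the words
\(t'\), \(s'\) that are active. Given a large \(n\), consider the large \(k\) for
which \(\ell_k\le\eps n/3\) and both outer parts of \(H_k\) are longer than
\(n\). For each integer \(i\) with \(n/3\le i\le(1+\eps)n/3\), let \(y(k,i)\) be
the factor of length \(n\) of \(H_k\) which starts \(i\) letters before the left
mark. At least \(n/3\) of its letters lie after the right mark. We claim that
these words are pairwise distinct.

Suppose that \(y(k,i)=y(k',i')\) with \(i\le i'\). If \(t'\) is inactive, the
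position of the first break of this word shows that \(i=i'\). If \(t'\) is
active, the suffix of length \(i\) of the left tail is a prefix of its suffix of
length \(i'\). Unless \(i=i'\), the latter then has the period
\(i'-i\le\eps i'\), contrary to Lemma \ref{rigid}. So \(i=i'\). The two right
marks are therefore at distance \(|\ell_k-\ell_{k'}|\le\eps n/3\), and the same
argument on the right shows that they coincide. Hence \(k=k'\).

It follows that, for some \(c_0>0\),
\[p_x(n)\gtrsim n\cdot\#\{k: h(k)\le c_0n,\ n\le c_0f(k)\}.\]
This number of values of \(k\) is \(\asymp\log n\) for \(B_1\), and
\(\asymp\log\log n\) for \(B_2\).
\end{proof}

We can now state our first main result.

\begin{The}\label{main}
For every morphic word \(x\), one has \(p_x(n)\asymp F(n)\), where \(F\) is one
of the functions
\[1,\qquad n,\qquad n\log\log n,\qquad n\log n,\qquad
n^{1+1/d}\quad(d=1,2,3,\ldots).\]
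There is an algorithm which finds \(F\) from morphisms generating \(x\).
\end{The}
\begin{proof}
If \(x\) is ultimately periodic, then \(F=1\). Otherwise \(p_x(n)>n\), by the
Morse--Hedlund theorem. If there is a polynomial gap sequence, then
\(F(n)=n^{1+1/d}\) by Proposition \ref{poly}. If there is none, Propositions
\ref{poly} and \ref{expo} give \(F(n)=n\log n\) when (U\(_1\)) holds,
\(F(n)=n\log\log n\) when (U\(_1\)) fails and (U\(_2\)) holds, and \(F(n)=n\)
when both fail.

Each step is effective. The integer \(P\) is given by Lemma \ref{periods}. The
types are read on the incidence matrix, and comparing them amounts to comparing
algebraic numbers. The seeds are finite in number, and the type of a family is
given by (\ref{family}). Finally, (U\(_i\)) holds exactly when, in one of the
finitely many families of \(B_i\)-bridges, the distance from \(\hat b\) to
\(\hat c\) is unbounded. From the index \(1\) on, the letters \(\hat b\) and
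\(\hat c\), if they exist, follow fixed anchors. If they occupy the same
position at the indices \(1\) and \(2\), they always do. Otherwise they bound a
family from the index \(2\) on, and (\ref{family}) tells whether it is bounded.
\end{proof}

\begin{Exa}{\rm
All the orders were already known to occur. Here is how the criteria separate
them. For the fixed point of \(a\mapsto aba\), \(b\mapsto bb\), one has
\(g(k)\asymp k2^k\). All the letters lie in \(B_1\), while the long powers of
\(b\) give (U\(_2\)). So \(F(n)=n\log\log n\). For \(a\mapsto ababa\),
\(b\mapsto bb\), one has \(g(k)\asymp3^k\). The same powers now give (U\(_1\)),
and \(F(n)=n\log n\). The set of \((d+1)\)-th powers is recognizable in a
suitable system \cite{Ri2}. With \(P=1\), it has \(\asymp M^{1/d}\) distinct gaps
below \(M\), so the least degree of a gap sequence is \(d\) and
\(F(n)=n^{1+1/d}\).
}\end{Exa}

\begin{Rem}{\rm
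Let \(L\) be polynomial, with \(v_L(n)\asymp n^{l+1}\). Each word
\(\f\s^k(w)\) contains a break and has length \(\asymp k^l\), so the gap
sequences have degree at most \(l\). Thus a set recognizable on \(L\) is
ultimately periodic or has complexity of order \(n^{1+1/d}\) with
\(1\le d\le l\).
}\end{Rem}

\section{Change of numeration system and multiplication}\label{S6}

Our second main result says that a morphic word remembers the growth of each of
its presentations. Its conclusion is not affected by the changes of
presentation used above.

\begin{The}\label{two}
Suppose that a word \(x\) which is not ultimately periodic has two
presentations, with growths \(g(k)\sim\kappa\,k^D\beta^k\) and
\(g'(k)\sim\kappa'k^{D'}\beta'^{\,k}\). Then \(D=D'\), and one of the following
holds:
\begin{itemize}
\item[i)] \(\beta\) and \(\beta'\) are greater than \(1\) and multiplicatively
dependent;
\item[ii)] \(\beta=\beta'=1\) and \(\kappa/\kappa'\) is the \(D\)-th power of a
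rational number.
\end{itemize}
\end{The}

We draw two consequences before giving the proof. The first one follows at once
from Lemma \ref{pres} and the monotonicity of \(v_L\).

\begin{Cor}\label{cobham}
Let \(X\subset\N\) be recognizable in two numeration systems, built on the
regular languages \(L\) and \(L'\). If \(X\) is not ultimately periodic, there
are positive integers \(r,r'\) such that
\[v_L(rn)\asymp v_{L'}(r'n).\]
If one of the languages is polynomial, they can be chosen so that
\(v_L(rn)\sim v_{L'}(r'n)\). \(\Box\)
\end{Cor}

\begin{Cor}\label{mult}
Let \(S\) be a numeration system on a language \(L\) with
\(v_L(n)\asymp n^{l+1}\), and let \(\lambda\) be a positive integer which is not
an \((l+1)\)-th power. If \(X\) and \(\lambda X\) are both \(S\)-recognizable,
then \(X\) is ultimately periodic.
\end{Cor}
\begin{proof}
Write \(v_L(n)\sim\kappa\,n^{l+1}\). The characteristic word of \(\lambda X\) is
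the image of that of \(X\) under \(0\mapsto0^\lambda\),
\(1\mapsto10^{\lambda-1}\). By Lemma \ref{pres}, it has two presentations, with
growths equivalent to \(\lambda\kappa(mk)^{l+1}\) and \(\kappa(m'k)^{l+1}\). If
\(X\) is not ultimately periodic, neither is \(\lambda X\), and Theorem
\ref{two} makes \(\lambda\) the \((l+1)\)-th power of a rational number, hence of
an integer.
\end{proof}

\noindent
{\it Proof of Theorem \ref{two}.} The property required of \(P\) in Lemma
\ref{periods} depends only on \(x\). So we may use the same \(P\), and thus the
same breaks and gaps, in both presentations. Primes will refer to the second
one. For a gap \(m\), let \(E(m)\) be the position where its first occurrence
ends. By Lemma \ref{gaps}, every large gap can be written \(m=m_k=m'_{k'}\), for
a gap sequence of each presentation, with
\begin{equation}\label{first}
g(k)\le E(m)\le g(k+C_0),\qquad g'(k')\le E(m)\le g'(k'+C_0').
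\end{equation}

\medskip
a) {\it Suppose that one of the growths is polynomial, say \(\beta=1\).} Let
\(G(N)\) be the number of gaps \(m\) with \(E(m)\le N\). There is at least one
gap sequence, by Proposition \ref{poly}, so Lemma \ref{gaps} gives
\(G(N)\asymp N^{1/D}\). If \(\beta'>1\), the same lemma would give
\(G(N)\lesssim\log N\). Hence \(\beta'=1\), \(G(N)\asymp N^{1/D'}\) and \(D'=D\).

Put \(\rho=(\kappa/\kappa')^{1/D}\). Since \(g\) and \(g'\) are eventually
polynomials, (\ref{first}) gives \(k'=\rho k+O(1)\). There are finitely many gap
sequences and \(G(N)\asymp N^{1/D}\). So one pair of them serves for a set of
integers \(k\) of positive upper density. On this set we have an equation
\(Q(k)=Q'(k')\) between nonconstant polynomials, with \(k'-\rho k\) bounded. The
two leading coefficients of each side show that \(k'-\rho k\) converges along
the set. If \(\rho\) were irrational, this would contradict the uniform
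distribution of \(\rho k\) modulo \(1\). So ii) holds.

\medskip
From now on \(\beta,\beta'>1\). In b) and c), we prove the following statement.
\begin{itemize}
\item[(\(*\))] There is a finite set of positive numbers such that, for every
large \(k\), some quotient \(g'(k')/g(k)\) lies within \(o(1)\) of this set.
\end{itemize}

b) {\it Suppose that some gap sequence satisfies \(m_k\asymp g(k)\).} Then
\(E(m_k)\lesssim m_k\). Write \(m_k=m'_{k'}\) with \(g'(k')\le E(m_k)\). Then
\(g'(k')\lesssim m'_{k'}\), so for large \(k\) the sequence \(m'\) has the type of
\(g'\). The quotients \(m_k/g(k)\) and \(m'_{k'}/g'(k')\) tend to positive
limits, and there are finitely many choices for \(m'\). This gives (\(*\)).

\medskip
c) {\it Suppose that no gap sequence has the type of \(g\).} Here we compare
return lengths in the two presentations, an idea which goes back to Durand
\cite{Du0}. Every letter of \(B_2\) is active, for an inactive one would lie in
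a bridge between active letters and produce such a gap sequence. Let
\(e\in B_2\) and let \(c\) be the first letter of \(\s(e)\) in \(B_2\). Then
\(\s(c)=tcs\), where \(s\) contains a letter of \(B_2\), by (\ref{large}). The
word \(\f\s^k(e)\) contains a prefix of length \(\asymp g(k)\) of the right tail
of this anchor. By Lemma \ref{rigid}, there is \(\eps>0\) such that, for all
\(e\in B_2\) and all large \(k\),
\begin{equation}\label{noperiod}
\f\s^k(e)\ \mbox{is longer than}\ \eps g(k)\
\mbox{and has no period}\ \pi\le\eps g(k).
\end{equation}

Call {\it tiles} the images of the \(B_2\)-letters in \(x=\f\s^k(u)\), and
{\it large tiles} the images of the \(B_2'\)-letters in \(x=\f'\s'^{\,k'}(u')\).
Here \(k'\) is the least integer for which every large tile is at least ten
times as long as every tile, so that \(g'(k')\asymp g(k)\). Fix a large integer
\(N\) and consider the first \(N\) tiles. They come from a fixed prefix of
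\(u\), and they are covered by the image of a fixed prefix of \(u'\). In these
prefixes, the letters outside \(B_2\) or \(B_2'\) have images of total length
\(o(g(k))\). So, for large \(k\), each junction between two large tiles meets at
most two of our tiles, and at least half of the \(N\) tiles lie inside a large
tile.

A large tile has length \(O(g(k))\). If \(N\) is large enough, independently of
\(k\), two of these tiles are therefore images of the same letter \(e\), lie in
large tiles which are images of the same letter, and have offsets there that
differ by at most \(\eps g(k)\). By (\ref{noperiod}), the offsets are equal. The
distance between the two tiles is then also the distance between the two large
tiles, that is,
\[|\f\s^k(z)|=|\f'\s'^{\,k'}(z')| .\]
The words \(z\) and \(z'\) are factors of the fixed prefixes, and they begin with
letters of \(B_2\) and \(B_2'\). So (\(*\)) follows from (N2).

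\medskip
d) Put \(\alpha=\log\beta/\log\beta'\) and \(\gamma=(D-D')/\log\beta'\). In
(\(*\)) we have \(k'\sim\alpha k\), so \(\log k'=\log k+\log\alpha+o(1)\). Taking
logarithms, we see that the sequence \(\alpha k+\gamma\log k\) has finitely many
accumulation points modulo \(1\), say \(N\). Among any \(N+1\) consecutive terms,
two are then at distance \(o(1)\) modulo \(1\). Hence \(q\alpha\) is an integer
for some \(q\) with \(1\le q\le N\), and \(\beta\), \(\beta'\) are
multiplicatively dependent. Along the multiples of \(q\), the sequence reduces
to \(\gamma\log k\), which is dense modulo \(1\) unless \(\gamma=0\). So \(D=D'\).
\(\Box\)

\begin{Rem}{\rm
The integers \(r\) and \(r'\) cannot be dropped from Corollary \ref{cobham}. Pad
each word of \(L\) on the left with a new smallest letter until its length is a
multiple of \(r\), and read it by blocks of \(r\) letters. The resulting system
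has the same recognizable sets, and its counting function is \(v_L(rn)\). Thus
the corollary describes exactly which orders of growth are compatible with a
given set. It does not say which systems of that growth recognize the set, and
we do not address this finer question.
}\end{Rem}

\end{document}
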